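# ON THE EXISTENCE OF RIGID $\kappa$–FREE ABELIAN GROUPS AND WHITEHEAD'S PROBLEM

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\kappa$ be an uncountable cardinal. An abelian group $A$ is $\kappa$–free when each subgroup of cardinality $<\kappa$ is free, and it is a Whitehead group when $\mathrm{Ext}(A,\mathbb Z)=0$. We begin with the case of our theorem that motivated it.

*Indecomposable $\kappa$–free abelian groups of rank $>1$ exist if and only if some $\kappa$–free group is not a Whitehead group.*

The existence of such groups has been studied for particular cardinals and under particular hypotheses. Assuming $V=L$, Dugas and Göbel [3] realize rings as endomorphism rings of $\kappa$–free groups for arbitrarily large $\kappa$. In ZFC, Shelah's Black Box does this for $\kappa=\aleph_1$, see Corner, Göbel [2]. Göbel and Shelah [6] bring the cardinality down to $\aleph_1$ for countable rings with free additive group. They also prove that under Martin's axiom all $\aleph_2$–free groups of cardinality $<2^{\aleph_0}$ are separable.

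For higher degrees of freeness, groups with trivial dual came first. Shelah [14] found $\aleph_n$–free groups $G\neq0$ with $\mathrm{Hom}(G,\mathbb Z)=0$, and Göbel, Herden and Shelah [5] needed a considerably more involved construction to prescribe their endomorphism rings. In [15] Shelah obtains $\aleph_{\omega_1\cdot n}$–free groups with trivial dual, a property which he regards as apparently the weakest of its kind. He also shows, relative to large cardinals, that all $\aleph_{\omega_1\cdot\omega}$–free groups may be Whitehead groups. Recently Asgharzadeh, Golshani and Shelah [1] realized rings on $\mu^+$–free groups for singular strong limit cardinals $\mu$, under an assumption on cardinal arithmetic.

Each of these realization theorems rests on explicit combinatorial information about its building blocks. We show that one non–split extension of $\mathbb Z$, about which nothing else is known, is enough. Thus the weakest property implies the full realization theorem, for every $\kappa$ and in every model of set theory.

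The argument is not limited to $\kappa$–free groups. A *filtration* of $Y'$ over $Y$ is a continuous well–ordered chain of subgroups from $Y$ to $Y'$; we omit "over $Y$" if $Y=0$. Its *factors* are the quotients of consecutive terms. Call a class of torsion–free groups *closed* if it is closed under isomorphisms and subgroups, and contains every group with a filtration whose factors are in the class. The $\kappa$–free groups form a closed class. So do the torsion–free groups $A$ with $\mathrm{Ext}(A,B)=0$, for any fixed group $B$.

**Main Theorem 4.1** *Every closed class $\mathcal C$ satisfies exactly one of the following.*

*(I) All groups in $\mathcal C$ are Whitehead groups, and hence separable.*

*(II) For every ring $R$ with $R^+$ free there are arbitrarily large groups $G\in\mathcal C$ with $\mathrm{End}\,G\cong R$.*

In case (II) the class contains rigid systems of every size. Corner's rings, applied as in [6, §1], also give superdecomposable members and counterexamples to Kaplansky's test problems. In Section 5 we deduce that Whitehead groups can be characterized by direct decompositions alone.

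The obstacle is the following. Let $0\to\mathbb Z\to E\to A\to0$ be the given non–split extension. Attaching copies of $E$ everywhere produces a group with trivial dual. That group then contains solutions to the equations defining $E$, so we cannot rely on $E$ to exclude endomorphisms. We use a second test group, a non–free subgroup $A'\subseteq A$ of least cardinality, which may itself be a Whitehead group. The two are kept apart by tensoring with $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$. This splits every copy of $E$, whereas the free resolution of $A'$ remains non–split.

Several ingredients are borrowed. The repeated pushouts follow [6]. The groups of Section 2 are variants of the tree modules of Slávik, Trlifaj [16] and Šaroch [11], and Lemma 2.4 is a version of their non–splitting argument. Our ladders resemble the frames of [1]. The prediction along branches and the choice between two extensions come from Shelah's Black Box, cf. [2] and [4, Chapter XIII].

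The theorem does not preserve cardinality: a $\kappa$–free non–Whitehead group of cardinality $\lambda$ yields rigid ones of cardinality $(2^\lambda)^+$. In particular it does not recover the bound $\aleph_1$ of [6], and we do not know whether $\lambda$ itself is always possible.

Besides standard facts from [4], we quote three results.

* A $\lambda$–free group of singular cardinality $\lambda$ is free (Shelah [13]).
* If $S\to S'$ is a faithfully flat map of commutative rings and $M\otimes_SS'$ is a projective $S'$–module, then $M$ is a projective $S$–module (Raynaud, Gruson [9]; see Perry [8]).
* Whitehead groups are separable, that is, each finite subset lies in a free direct summand of finite rank (Rotman [10]; see [4, Chapter XII]).

## 2. The building blocks, groups grown on trees

All groups are abelian, rings have $1\neq0$, and maps are written on the left. A filtration of a group induces a filtration of each subgroup, whose factors embed in the original factors. A group with a filtration with free factors is free.

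Let $\rho$ be an infinite regular cardinal and $A\ne0$ a torsion–free group. A *$\rho$–ladder for $A$* is a free group $F$ with a subgroup $K=\bigoplus_{i<\rho}K_i$ such that
$$F/K\cong A\qquad\text{and}\qquad F/K_{<i}\text{ is free for all }i<\rho,$$
where $K_{<i}=\bigoplus_{j<i}K_j$.

**Lemma 2.1.** *(a) $A$ has an $\omega$–ladder with $|F|=|A|$.*

*(b) If $|A|=\rho>\aleph_0$ and $A$ is $\rho$–free, then $A$ has a $\rho$–ladder with $|F|=\rho$.*

**Proof** (a) Choose a free subgroup $A_0$ with $A/A_0$ torsion. The groups $A_n=\{a\in A:n!\,a\in A_0\}$ are free and form a chain with union $A$. Let $F=\bigoplus_nA_n$, with injections $\iota_n$, and $K_n=\{\iota_na-\iota_{n+1}a:a\in A_n\}$. Then $F=K_{<n}\oplus\bigoplus_{m\ge n}\iota_mA_m$, and $K$ is the kernel of the summation map $F\to A$.

(b) Take a filtration $(A_i)_{i\le\rho}$ of $A$ with $|A_i|<\rho$ for $i<\rho$. Let $F_i$ be free on $A_i\setminus\{0\}$, put $F=F_\rho$, and let $K$ be the kernel of $F\to A$. For $i<\rho$ the group $A_i$ is free. So $K\cap F_i$ is a summand of $F_i$, hence of $F$, hence of $K\cap F_{i+1}$. Let $K_i$ be a complement in the last group. By continuity $K\cap F_i=K_{<i}$, and $F/K_{<i}\cong A_i\oplus F/F_i$ is free. ∎

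Fix a $\rho$–ladder for $A$. Let $T$ be a set of sequences of length $<\rho$ which is closed under initial segments. We call its members *nodes* and write $\ell(t)$ for the length of $t$. Let $\Lambda$ be a set of *branches*, that is, sequences of length $\rho$ whose proper initial segments lie in $T$.

For $t\in T$ take a copy $K_t$ of $K_{\ell(t)}$, and put $B=\bigoplus_{t\in T}K_t$. For $\nu\in\Lambda$ let $x_\nu:K\to B$ map each $K_i$ identically onto $K_{\nu\restriction i}$. The *tree group* $L=L(T,\Lambda)$ is generated by $B$ and copies $h_\nu F$ of $F$, one for each $\nu\in\Lambda$, subject to
$$h_\nu(k)=x_\nu(k)\qquad(k\in K).$$
This is a pushout along the monomorphism $K^{(\Lambda)}\to F^{(\Lambda)}$. Hence $B\subseteq L$ and $L/B\cong A^{(\Lambda)}$, and $L$ belongs to every closed class containing $A$. We write $y(\nu)\in A$ for the $\nu$–component of $y+B$.

Each node $t$ gives a homomorphism $\pi_t:L\to F/K_{<\ell(t)}$. It is the natural map on $h_\nu F$ for $t\subseteq\nu$ and on $K_s$ for $t\subseteq s$, and it is zero on the other generators. The relations are respected. If $N\subseteq T$ is an antichain, each generator survives under at most one $\pi_t$ with $t\in N$. So we obtain a homomorphism into a free group,
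$$\pi_N:L\to\bigoplus_{t\in N}F/K_{<\ell(t)}.$$
An element $y\in L$ involves only finitely many branches. Therefore, for each $\nu\in\Lambda$,

$(*)$ for all large $i<\rho$, the natural image of $\pi_{\nu\restriction i}(y)$ in $A$ is $y(\nu)$.

**Lemma 2.2.** *$L$ is $\rho^+$–free.*

**Proof** A subgroup of cardinality $\le\rho$ lies in $B+L_\gamma$, where $(\nu_\xi)_{\xi<\gamma}$ is a list of distinct branches, $\gamma\le\rho$, and $L_\xi=\sum_{\zeta<\xi}h_{\nu_\zeta}F$.

Let $\xi<\gamma$. Since $\rho$ is regular, there is a least $i<\rho$ such that $t=\nu_\xi\restriction i$ lies on no earlier branch. Then $h_{\nu_\xi}K_{<i}\subseteq L_\xi$ and $\pi_tL_\xi=0$. So $\pi_t$ induces an isomorphism $L_{\xi+1}/L_\xi\cong F/K_{<i}$, and $L_\gamma$ is free.

Finally, $B\cap L_\gamma$ is the sum of the $K_t$ with $t$ on one of the listed branches. Thus $(B+L_\gamma)/L_\gamma$ is free as well. ∎

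Let $\theta$ be a regular uncountable cardinal. Call a group $Q$ *$\theta$–transparent* if for every non–free subgroup $D\subseteq Q$ there is a homomorphism $p$ from $Q$ into a free group with $|pD|\ge\theta$.

**Lemma 2.3.** *Suppose that $\rho=\omega$ and $A$ is $\theta$–free, or that $\rho=\theta$ and $|A|\le\theta$. Then $L$ is $\theta$–transparent.*

**Proof** Let $D\subseteq L$ satisfy $|\pi_ND|<\theta$ for all antichains $N$. We show that $D$ is free.

Suppose $\rho=\omega$. By $(*)$, the subgroup $D_\nu=\{y(\nu):y\in D\}$ of $A$ is covered by the images of the countably many groups $\pi_{\nu\restriction n}D$. So $|D_\nu|<\theta$ and $D_\nu$ is free. Now $D\cap B$ is free, and so is $D/(D\cap B)$, which embeds in $\bigoplus_\nu D_\nu$. Hence $D$ is free.

Suppose $\rho=\theta$. By Lemma 2.2 it suffices to prove $|D|\le\theta$. Let $B_i=\bigoplus_{\ell(t)<i}K_t$, and let $N_i$ be the $i$–th level of $T$. The kernel of $\pi_{N_i}$ on $B_{i+1}$ is $B_i$. Thus every factor of the filtration $(D\cap B_i)_{i\le\theta}$ has cardinality $<\theta$, and $|D\cap B|\le\theta$.

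It remains to bound $\Lambda_D=\{\nu:y(\nu)\ne0\text{ for some }y\in D\}$. Consider an antichain of nodes lying on branches from $\Lambda_D$. By $(*)$ we can lengthen each of its nodes to a node $t$ with $\pi_tD\neq0$. The result is an antichain $N$ of the same size. Elements of $\pi_ND$ have finite support, so $|N|<\theta$.

It follows that each $\nu\in\Lambda_D$ has a node lying on no other branch from $\Lambda_D$. Otherwise such branches would leave $\nu$ at $\theta$ different levels, and their first nodes off $\nu$ would give an antichain of size $\theta$. Choosing one such node for each $\nu\in\Lambda_D$ gives an antichain. Hence $|\Lambda_D|<\theta$ and $|D/(D\cap B)|\le\theta$. ∎

**Lemma 2.4.** *If $A$ is not a Whitehead group and $\rho\le|F|$, then some tree group $L$ over the given ladder, of cardinality $\le2^{|F|}$, is not a Whitehead group.*

**Proof** Choose $\xi:K\to\mathbb Z$ which does not extend to $F$. Let $\Lambda=\prod_{i<\rho}\mathrm{Hom}(K_i,\mathbb Z)$, and let $T$ consist of the proper initial segments of its members. For $\nu\in\Lambda$ let $\bar\nu:K\to\mathbb Z$ agree with $\nu(i)$ on $K_i$. Let $E$ be generated by $\mathbb Ze\oplus B$ and the $h_\nu F$, subject to
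$$h_\nu(k)=x_\nu(k)+\bar\nu(k)e\qquad(k\in K).$$
Then $E$ is an extension of $\mathbb Ze$ with quotient $L(T,\Lambda)$.

Suppose $f:E\to\mathbb Z$ satisfies $f(e)=1$. Identifying $K_{\nu\restriction i}$ with $K_i$, define $\nu$ recursively by
$$\nu(i)=(\xi\restriction K_i)-(f\restriction K_{\nu\restriction i}).$$
Then $fh_\nu$ extends $fx_\nu+\bar\nu=\xi$ to $F$, a contradiction. ∎

## 3. Assembling the building blocks

Let $\mathcal C$ be a closed class containing an $\aleph_1$–free group $A$ of cardinality $\lambda$ which is not a Whitehead group. Let $A'\subseteq A$ be a non–free subgroup of least cardinality $\theta$. Then $A$ and $A'$ are $\theta$–free, and $\aleph_1\le\theta\le\lambda$. By singular compactness $\theta$ is regular. We fix two objects.

* A $\theta$–ladder $(F,K)$ for $A'$ with $|F|=\theta$. From now on $F$, $K$ and $K_i$ refer to this ladder.
* A non–split extension $0\to\mathbb Ze\to E\to L\to0$, where $L$ is a tree group over an $\omega$–ladder for $A$ and $|L|\le2^\lambda$. It exists by Lemmas 2.1(a) and 2.4. The group $L$ lies in $\mathcal C$ and is $\theta$–transparent by Lemma 2.3.

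Put $Y^\sharp=Y\otimes\widehat{\mathbb Z}$; this is a tensor product, not a completion. The ring $\widehat{\mathbb Z}$ is faithfully flat over $\mathbb Z$. So we may regard $Y$ as a subgroup of $Y^\sharp$, and the functor $\sharp$ is exact and preserves unions of chains.

We say that $\sigma:K\to Y$ is *absorbed in $Y$* if it extends to a homomorphism $F\to Y^\sharp$. The absorbed maps form a subgroup of $\mathrm{Hom}(K,Y)$. They remain absorbed after composition with any homomorphism $Y\to Y'$.

**Lemma 3.1.** *If $n\neq0$, then $n\cdot\mathrm{id}_K$ is not absorbed in $K$.*

**Proof** Suppose $s:F\to K^\sharp$ extends $n\cdot\mathrm{id}_K$. Since $A'$ is torsion–free, the sequence
$$0\to K/nK\to F/nF\to A'/nA'\to0$$
is exact. Its last term is flat, hence projective, over $\mathbb Z/n\mathbb Z$. Lift a retraction $F/nF\to K/nK$ to a map $t:F\to K$. Then $t\restriction K=\mathrm{id}+nu$ for some $u\in\mathrm{End}\,K$, and $t-u^\sharp s:F\to K^\sharp$ is the identity on $K$.

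Its $\widehat{\mathbb Z}$–linear extension is a retraction $F^\sharp\to K^\sharp$. Hence $A'^\sharp$ is a projective $\widehat{\mathbb Z}$–module. By faithfully flat descent $A'$ is free, a contradiction. ∎

An extension $Y\subseteq Y'$ of torsion–free groups is *admissible* if there is a filtration $(Y_\alpha)$ of $Y'$ over $Y$ whose factors are $\theta$–transparent members of $\mathcal C$, and in which each step is of one of two kinds:

(i) $Y_{\alpha+1}/Y_\alpha$ is $\theta^+$–free;

(ii) some homomorphism $r_\alpha:Y_{\alpha+1}\to Y_\alpha^\sharp$ is the identity on $Y_\alpha$.

**Observation 3.2.** *(a) Transfinite compositions and direct sums of admissible extensions are admissible.*

*(b) The pushout of an admissible extension $Y\subseteq Y'$ along a homomorphism from $Y$ into a torsion–free group is admissible. In particular, $Y/U\subseteq Y'/U$ is admissible if $U$ is pure in $Y$.*

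*(c) If $Y$ is torsion–free and $Y'/Y$ is a direct sum of tree groups over $\theta$–ladders for $A'$, then $Y\subseteq Y'$ is admissible.*

*(d) The extensions $0\subseteq\mathbb Ze$ and $\mathbb Ze\subseteq E$ are admissible.*

**Proof** Pushing out a filtration leaves its factors unchanged, and a map as in (ii) induces such a map on the pushout. This gives (b). In (a) we concatenate filtrations; a direct sum is a transfinite composition of pushouts. Lemmas 2.2 and 2.3 give (c), with steps of kind (i). In (d) the first extension is of kind (i). The second is of kind (ii), because $\widehat{\mathbb Z}$ is pure–injective and $\mathbb Ze$ is pure in $E$. ∎

The next two lemmas are the reason for this definition.

**Lemma 3.3.** *If $Y\subseteq Y'$ is admissible and $\sigma:K\to Y$ is absorbed in $Y'$, then $\sigma$ is absorbed in $Y$.*

**Proof** Let $(Y_\alpha)$ witness admissibility, and let $\psi:F\to Y'^\sharp$ extend $\sigma$. Each element of $Y_\alpha^\sharp$ lies in $X^\sharp$ for a finitely generated $X\subseteq Y_\alpha$. Closing off in $\omega$ steps, we find a subgroup $Z\subseteq Y'$ with $|Z|\le\theta$, $\sigma K\subseteq Z$ and $\psi F\subseteq Z^\sharp$, such that
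$$r_\alpha(z)\in(Z\cap Y_\alpha)^\sharp$$
whenever step $\alpha$ is of kind (ii) and $z\in Z\cap(Y_{\alpha+1}\setminus Y_\alpha)$. Note that each $z$ concerns at most one $\alpha$.

Put $Z_\alpha=Z\cap Y_\alpha$. There is a retraction $Z_{\alpha+1}^\sharp\to Z_\alpha^\sharp$ for every $\alpha$. In case (i) this holds because $Z_{\alpha+1}/Z_\alpha$ is free. In case (ii) we extend $r_\alpha\restriction Z_{\alpha+1}$ linearly. Composing at successors and taking unions at limits, we obtain a retraction $q:Z^\sharp\to Z_0^\sharp\subseteq Y^\sharp$. Then $q\psi$ extends $\sigma$. ∎

**Lemma 3.4.** *If $0\subseteq Y$ is admissible and $D\subseteq Y$ is not free, then some homomorphism $\sigma:K\to D$ is not absorbed in $Y$.*

**Proof** Let $(Y_\alpha)$ witness admissibility. For some $\alpha$, the image $\bar D$ of $D\cap Y_{\alpha+1}$ in $Q=Y_{\alpha+1}/Y_\alpha$ is not free. By transparency there is a map $p$ from $Q$ into a free group $\Phi$ with $|p\bar D|\ge\theta$.

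Fix a basis of $\Phi$. The elements of $p\bar D$ have at least $\theta$ different finite supports. By the $\Delta$–system lemma and the pigeonhole principle, there are elements $d_j\in D\cap Y_{\alpha+1}$ and basis elements $b_j$, for $j<\theta$, and an integer $n\ne0$ with the following property. The coefficient of $b_j$ in $p\bar d_j$ is $n$, and its coefficient in $p\bar d_{j'}$ is $0$ for $j'\neq j$.

Let $(k_j)_{j\in J}$, with $J\subseteq\theta$, be a basis of $K$. Define $\sigma(k_j)=d_j$. Define $r:\Phi\to K$ by $r(b_j)=k_j$ for $j\in J$, sending all other basis elements to $0$. The induced map $\bar\sigma:K\to Q$ satisfies $rp\bar\sigma=n\cdot\mathrm{id}_K$.

If $\sigma$ were absorbed in $Y$, then $\bar\sigma$ would be absorbed in $Y/Y_\alpha$. The extension $Q\subseteq Y/Y_\alpha$ is admissible by Observation 3.2(b), so $\bar\sigma$ would be absorbed in $Q$ by Lemma 3.3. Applying $rp$ contradicts Lemma 3.1. ∎

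**Lemma 3.5.** *There is an admissible extension $\mathbb Ze\subseteq H$ with $|H|\le2^\lambda$ and $\mathrm{Hom}(H,\mathbb Z)=0$.*

**Proof** Put $H_0=\mathbb Ze$. Obtain $H_{n+1}$ from $H_n$ by attaching, for each $a\in H_n$, a copy of $E$ by a pushout along $e\mapsto a$. Let $H=\bigcup_nH_n$. It is admissible over $\mathbb Ze$ by Observation 3.2.

If $\mathrm{Hom}(H,\mathbb Z)\ne0$, there are $f:H\to\mathbb Z$ and $a\in H$ with $f(a)=1$. Composing $f$ with the map from the copy of $E$ attached at $a$ splits $\mathbb Ze\subseteq E$, a contradiction. ∎

We now construct the module. Let $R$ be a ring with $R^+$ free, let $\chi=\chi^\lambda\ge|R|$, and put $\mu=\chi^+$. Then $\chi\ge2^\lambda$, $\chi^\theta=\chi$ and $\mu^\theta=\mu$. For a group $X$ write $RX$ for the left $R$–module $R\otimes X$, and write $x$ for $1\otimes x$. As a group, $RX$ is a direct sum of copies of $X$.

Choose pairwise disjoint stationary sets
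$$S_\alpha\subseteq\{\delta:\alpha<\delta<\mu,\ \mathrm{cf}\,\delta=\theta\}\qquad(\alpha<\mu).$$
Let $T_\alpha$ consist of the strictly increasing sequences of length $<\theta$ with entries in the interval $(\alpha,\mu)$. Let $\Lambda_\alpha$ consist of the branches of $T_\alpha$ with supremum in $S_\alpha$.

List all functions $K\to\mu$ as $(f_\varepsilon)_{\varepsilon<\mu}$, each one $\mu$ times. A branch $\nu$ *predicts* a function $\psi:K\to\mu$ if $\psi$ agrees with $f_{\nu(i)}$ on $K_i$ for every $i<\theta$.

The $R$–module $G$ is given by generators and relations, which come in *pieces*. Each piece has an *index* and a *date*. The pieces of index $\alpha<\mu$ are the following.

**(P1)** A pair $U_\alpha,V_\alpha$ of copies of $RH$, with the relation
$$v_\alpha=u_\alpha+g_\alpha,$$
where $u_\alpha,v_\alpha$ are the two copies of $e$. Its date is $\alpha$.

**(P2)** For each $t\in T_\alpha$, a copy $RK_t$ of $RK_{\ell(t)}$. Its date is $\max(\alpha,\sup t)$. Copies belonging to different indices are distinct.

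**(P3)** For each $\nu\in\Lambda_\alpha$, a copy of $RF$ with the relations
$$h_\nu(k)=x_\nu(k)+\tau_\nu(k)\qquad(k\in K).$$
Here $h_\nu$ and $x_\nu$ are as in Section 2. Its date is $\sup\nu$.

Let $G_\beta$ be the module presented by the pieces of date $<\beta$. We will choose $g_\alpha\in G_\alpha$ and, for $\nu\in\Lambda_\alpha$, homomorphisms $\tau_\nu:K\to G_\alpha$. Every piece is then attached to pieces of earlier date by pushouts along monomorphisms. So the $G_\beta$ form a continuous ascending chain with union $G$, and $|G_\beta|\le\chi$ for $\beta<\mu$. We identify their elements with ordinals $<\mu$ as they appear.

By the usual bookkeeping, choose the $g_\alpha$ so that each element of $G$ equals $g_\alpha$ for $\mu$ many $\alpha$. Also choose pairs $(W_\alpha,\sigma_\alpha)$, where $W_\alpha$ is $0$ or one of the modules $U_\beta,V_\beta$ with $\beta<\alpha$, and $\sigma_\alpha\in\mathrm{Hom}(K,W_\alpha)$. We arrange that every pair $(W,\sigma)$ with $W\in\{U_\beta,V_\beta:\beta<\mu\}$ and $\sigma\in\mathrm{Hom}(K,W)$ occurs.

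It remains to choose the $\tau_\nu$, by recursion on the date. Let $\delta\in S_\alpha$. All branches of date $\delta$ have index $\alpha$, and we will take $\tau_\nu\in\{0,\sigma_\alpha\}$ for them. Both maps have values in $W_\alpha$. Hence *the extension $G_\delta/W_\alpha\subseteq G_{\delta+1}/W_\alpha$ does not depend on these choices*. A branch predicts at most one homomorphism $K\to G_\delta$, so the following rule is well defined.

**(R)** If $\nu$ predicts a homomorphism $\psi:K\to G_\delta$ whose reduction modulo $W_\alpha$ is absorbed in $G_{\delta+1}/W_\alpha$, put $\tau_\nu=\sigma_\alpha$. Otherwise put $\tau_\nu=0$.

This finishes the construction. Clearly $|G|=\mu$.

Suppose a set of pieces contains, together with any piece of index $\alpha$, all pieces of date $<\alpha$, and together with any branch all its nodes. Then the module it presents embeds in $G$, because the remaining pieces can be attached in the order of their dates. Let $G^\alpha$ be the submodule presented by the pieces of index $<\alpha$. A date is never smaller than the index, so $G_\alpha\subseteq G^\alpha$. The remark applies also to $G_{\delta+1}+G^\alpha$ and to $G_\alpha+U_\alpha+V_\alpha$.

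**Proposition 3.6.** *Let $W$ be $U_\beta$ or $V_\beta$, and let $\beta\le\delta<\mu$. The following extensions of groups are admissible:*

*(a) $0\subseteq G$; in particular $G\in\mathcal C$;*

*(b) $0\subseteq G/W$;*

*(c) $G_{\delta+1}/W\subseteq G/W$.*

**Proof** (a) Consider
$$G^\alpha\subseteq G^\alpha\oplus U_\alpha\subseteq G^\alpha+U_\alpha+V_\alpha\subseteq G^{\alpha+1}.$$
The first two extensions are pushouts of $0\subseteq RH$ and $Re\subseteq RH$. The quotient of the third is $R\otimes L(T_\alpha,\Lambda_\alpha)$. All three are admissible by Lemma 3.5 and Observation 3.2. The roles of $U_\alpha$ and $V_\alpha$ may be interchanged.

(b) By the proof of (a), the extensions $0\subseteq G^\beta$ and $G^\beta\oplus W\subseteq G$ are admissible. Push out the second along the projection onto $G^\beta$. This shows that $G^\beta\subseteq G/W$ is admissible, and (b) follows.

(c) By (b), $W$ is pure in $G$. So it suffices to show that $G_{\delta+1}\subseteq G$ is admissible. Use the filtration $G_{\delta+1}+G^\alpha$. For $\alpha>\delta$ its steps are those of (a).

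For $\alpha\le\delta$ the factor is presented by the nodes and branches of index $\alpha$ and date $>\delta$, with all other pieces set equal to zero. Each of these nodes and branches extends a unique minimal node $t$ of date $>\delta$. The part above $t$ is $R$ tensored with a tree group over the ladder
$$\bigl(F/K_{<\ell(t)},\ (K_{\ell(t)+j})_{j<\theta}\bigr),$$
which is again a $\theta$–ladder for $A'$. The factor is the direct sum of these parts, so Observation 3.2(c) applies. ∎

## 4. Proof of the Main Theorem

We prove the theorem together with a bound on cardinalities.

**Theorem 4.1.** *Every closed class $\mathcal C$ satisfies exactly one of the following.*

*(I) All groups in $\mathcal C$ are Whitehead groups, and hence separable.*

*(II) For every ring $R$ with $R^+$ free there are arbitrarily large groups $G\in\mathcal C$ with $\mathrm{End}\,G\cong R$.*

*More precisely, suppose $A\in\mathcal C$ is not a Whitehead group. Put $\lambda=|A|$ if $A$ is $\aleph_1$–free, and $\lambda=2^{|A|}$ otherwise. Then $G$ can be found of cardinality $\chi^+$ whenever $\chi=\chi^\lambda\ge|R|$.*

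**Proof** A separable group of rank $>1$ is decomposable, so (I) and (II) exclude each other. Suppose $A\in\mathcal C$ is not a Whitehead group. If $A$ is not $\aleph_1$–free, use Lemmas 2.1(a), 2.2 and 2.4 to replace it by an $\aleph_1$–free non–Whitehead group in $\mathcal C$ of cardinality $\le2^{|A|}$.

Let $G\in\mathcal C$ be the module of Section 3. Since $Ru_0\cong R$, scalar multiplication embeds $R$ in $\mathrm{End}\,G$. Let $\varphi$ be any endomorphism of the group $G$.

*Step 1. If $W$ is one of the modules $U_\beta,V_\beta$, then $\varphi W\subseteq W$.*

Let $\bar\varphi:G\to G/W$ be $\varphi$ followed by reduction modulo $W$, and suppose $D=\bar\varphi W\ne0$. As a group $W$ is a direct sum of copies of $H$. So $\mathrm{Hom}(D,\mathbb Z)=0$ and $D$ is not free. By Proposition 3.6(b) and Lemma 3.4, some map $K\to D$ is not absorbed in $G/W$. Since $K$ is free, this map lifts to $W$. Thus there is $\sigma:K\to W$ such that
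$$\bar\varphi\sigma\text{ is not absorbed in }G/W.\tag{1}$$
Choose $\alpha$ with $(W_\alpha,\sigma_\alpha)=(W,\sigma)$.

We next find a branch on which $\varphi$ is predicted. Let $\alpha<\gamma<\mu$, and let $t\in T_\alpha$ have all entries $<\gamma$. Choose $\varepsilon=\varepsilon(t,\gamma)$ with $\gamma<\varepsilon<\mu$ such that $\varphi K_t\subseteq G_\varepsilon$ and $f_\varepsilon$ agrees on $K_{\ell(t)}$ with the composite
$$K_{\ell(t)}\to K_t\xrightarrow{\ \varphi\ }G.$$
For each $\gamma$ there are at most $\chi$ such nodes $t$. So there is a club of ordinals $\delta$ such that $\varepsilon(t,\gamma)<\delta$ whenever $\gamma<\delta$. Pick $\delta\in S_\alpha$ in this club, and a sequence $(\delta_i)_{i<\theta}$ cofinal in $\delta$.

Define recursively $\nu(i)=\varepsilon(\nu\restriction i,\gamma_i)$, where $\gamma_i<\delta$ exceeds $\alpha$, $\delta_i$ and the entries of $\nu\restriction i$. Such a $\gamma_i$ exists because $\mathrm{cf}\,\delta=\theta$. Then $\nu\in\Lambda_\alpha$ has date $\delta$, and it predicts $\psi=\varphi x_\nu:K\to G_\delta$.

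Write $\bar\psi$ for $\psi$ modulo $W$. By (P3), the map $\bar\varphi h_\nu:F\to G/W$ extends $\bar\psi+\bar\varphi\tau_\nu$. Hence
$$\bar\psi+\bar\varphi\tau_\nu\text{ is absorbed in }G/W.\tag{2}$$

If $\bar\psi$ is absorbed in $G_{\delta+1}/W$, then $\tau_\nu=\sigma$ by (R). Subtracting $\bar\psi$ in (2) contradicts (1).

If $\bar\psi$ is not absorbed in $G_{\delta+1}/W$, then $\tau_\nu=0$ by (R). Now (2) says that $\bar\psi$ is absorbed in $G/W$. This contradicts Proposition 3.6(c) and Lemma 3.3, and Step 1 is proved.

*Step 2. For each $g\in G$ we have $\varphi g\in Rg$.*

Choose $\alpha$ with $g_\alpha=g$ and $\varphi g\in G_\alpha$. By Step 1, $\varphi u_\alpha\in U_\alpha$ and $\varphi v_\alpha\in V_\alpha$. Moreover $\varphi v_\alpha-\varphi u_\alpha-\varphi g=0$ in
$$G_\alpha+U_\alpha+V_\alpha\cong(G_\alpha\oplus U_\alpha\oplus V_\alpha)/R(-g,-u_\alpha,v_\alpha).$$
Hence $(-\varphi g,-\varphi u_\alpha,\varphi v_\alpha)=r(-g,-u_\alpha,v_\alpha)$ for some $r\in R$, and $\varphi g=rg$.

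*Step 3. $\varphi$ is multiplication by an element of $R$.*

Let $r\in R$ be the unique element with $\varphi u_0=ru_0$. Given $g\in G$, choose $\alpha$ such that $g$, $\varphi g$ and $u_0$ lie in $G_\alpha$. Write $\varphi u_\alpha=su_\alpha$.

For $y\in\{g,u_0\}$, Step 2 gives $s'\in R$ with $\varphi(y+u_\alpha)=s'(y+u_\alpha)$. Then
$$\varphi y-s'y=(s'-s)u_\alpha\in G_\alpha\cap Ru_\alpha=0.$$
Since $Ru_\alpha\cong R$, we get $s'=s$ and $\varphi y=sy$. Taking $y=u_0$ shows that $s=r$. Taking $y=g$ gives $\varphi g=rg$. Thus $\mathrm{End}\,G=R$. ∎

## 5. Almost free groups and Whitehead groups

We first apply the theorem to the closed class of $\kappa$–free groups.

**Corollary 5.1.** *For every uncountable cardinal $\kappa$ the following are equivalent.*

*(a) Some $\kappa$–free group is not a Whitehead group.*

*(b) Some $\kappa$–free group is not separable.*

*(c) Some $\kappa$–free group $G\neq0$ has $\mathrm{Hom}(G,\mathbb Z)=0$.*

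*(d) Some $\kappa$–free group of rank $>1$ is indecomposable.*

*(e) For every set $I$ there are $\kappa$–free groups $G_i\not\cong\mathbb Z$ $(i\in I)$ with $\mathrm{End}\,G_i=\mathbb Z$ and $\mathrm{Hom}(G_i,G_j)=0$ for $i\ne j$.*

*(f) Every ring with free additive group is the endomorphism ring of arbitrarily large $\kappa$–free groups.*

**Proof** Theorem 4.1 gives (a)$\Rightarrow$(f).

For (f)$\Rightarrow$(e) we may assume $|I|\geq2$. Realize the ring $\mathbb Z1\oplus\bigoplus_{i\in I}\mathbb Ze_i$, with orthogonal idempotents $e_i$, as $\mathrm{End}\,G$, and put $G_i=e_iG$. Then $\mathrm{Hom}(G_i,G_j)$ is $\mathbb Z$ for $i=j$ and $0$ otherwise. No $G_i$ is cyclic, since it has no non–zero map to the other $G_j$.

A $\kappa$–free group of rank one is cyclic, so (e) implies (d). A non–zero homomorphism to $\mathbb Z$ splits off a cyclic summand, so (d) implies (c). Clearly (c) implies (b). Finally (b) implies (a), because Whitehead groups are separable. ∎

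Every construction of a $\kappa$–free group with trivial dual therefore yields a realization theorem for the same $\kappa$, whatever hypotheses it uses. For example, the groups of [15] give (f) in ZFC for $\kappa<\aleph_{\omega_1\cdot\omega}$. This includes the case $\kappa=\aleph_\omega$ asked about in [7], for rings with free additive group. In the model of [15] mentioned in the introduction, all six statements fail at $\aleph_{\omega_1\cdot\omega}$.

If the given group is almost free, we gain a degree of freeness.

**Corollary 5.2.** *If $\lambda$ is uncountable and some $\lambda$–free group of cardinality $\lambda$ is not a Whitehead group, then the statements of Corollary 5.1 hold for $\kappa=\lambda^+$.*

**Proof** The cardinal $\lambda$ is regular by singular compactness. Lemmas 2.1(b), 2.2 and 2.4, with $\rho=\lambda$, give a $\lambda^+$–free group which is not a Whitehead group. ∎

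We close with a description of Whitehead groups which does not mention $\mathrm{Ext}$.

**Corollary 5.3.** *A torsion–free group $A$ is a Whitehead group if and only if every group of rank $>1$ which has a filtration with factors embeddable in $A$ is decomposable.*

**Proof** The groups having such a filtration form a closed class containing $A$. If $A$ is a Whitehead group, so are its subgroups, and so is every member of this class by Eklof's lemma. Then (I) holds. Otherwise (II) holds, and we take $R=\mathbb Z$. ∎

Consequently, all Whitehead groups are free if and only if every closed class containing a non–free group contains an indecomposable group of rank $>1$. By Shelah [12], this last statement is independent of ZFC.
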